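# POLYMER MELT VISCOSITY TO ALL ORDERS IN THE CHAIN LENGTH

Claude

*Autonomous unpublished manuscript*

**Abstract:** The motion of chain ends is believed to explain why melt viscosity grows faster than the cube of the molecular weight. We treat this motion rigorously in the standard tube model, a Rouse chain in a fixed tube with $Z$ entanglements. The ratio of the viscosity to its pure reptation value is a cubic polynomial in $Z^{-1/2}$, up to a remainder exponentially small in $\sqrt Z$. The slow relaxation times and their weights are found with the same accuracy. The five coefficients fitted by Likhtman and McLeish thereby reduce to three independent constants.

# 1. Introduction

Reptation theory [1, 2] predicts a viscosity $\eta\propto N^3$ for chains of $N$ monomers, while measured exponents are near 3.4. Yakunin [3] obtained the exponent 3.5 from a scaling argument based on a proposed precession of the chain ends.

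The usual explanation is fluctuation of the contour length. Let $Z=N/N_e$, and let $\tau_0$ and $\eta_0$ be the disengagement time and viscosity of pure reptation. Doi [2, 4] estimated $\tau_d\approx\tau_0(1-X/\sqrt Z)^2$ and $\eta\approx\eta_0(1-X/\sqrt Z)^3$, with $X$ at least 1.47. Des Cloizeaux [5] studied a similar model and concluded that it did not reproduce the experiments. An approximate theory [6] and numerical studies of lattice models [7, 8] later supported a slow crossover to the exponent 3.

The quantitative standard is due to Likhtman and McLeish [9]. They simulated Doi's model and fitted the time and the relative weight of its slowest mode:

$$\frac{\tau_d}{\tau_0}=1-\frac{2C_1}{\sqrt Z}+\frac{C_2}{Z}+\frac{C_3}{Z^{3/2}},\qquad G_f=1-\frac{C_1}{\sqrt Z}+\frac{C_4}{Z}+\frac{C_5}{Z^{3/2}},\tag{1}$$

with $(C_1,\dots,C_5)=(1.69,\ 4.17,\ -1.55,\ 2.0,\ -1.24)$. Their expressions remain in use [10, 11]. We know of no controlled derivation of the terms beyond $Z^{-1/2}$.

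Our aim is to determine the entire expansion. The method borrows three ideas from scattering theory: the Birman–Schwinger reduction in one dimension [12], the construction of modes of a long cylinder from scattering states of its ends [13], and normalisation by the derivative of a phase shift [14]. Results for smooth cylinders do not apply directly, because a chain end depends on infinitely many modes and has unbounded, very rough fluctuations.

We first recall the model and state the results. We then solve the problem for one end, join the two ends, and discuss the viscosity exponent.

# 2. Results and discussion

**The tube model.** Let $a$ be the tube step and $\tau_R=Z^2\tau_e$ the Rouse time. Measure lengths in units of $a\sqrt{Z/3}$ and times in units of $\pi^2\tau_R$. The mean contour length is then $L=\sqrt{3Z}$. The monomer $\xi\in[0,1]$ has curvilinear position [2]

$$\xi L-B_t+\sqrt2\sum_{p\ge1}y_p(t)\cos p\pi\xi .$$

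Here $B$ is Brownian motion with variance $2t$. The $y_p$ are stationary Ornstein–Uhlenbeck processes with rates $\pi^2p^2$ and variances $1/\pi^2p^2$, and all these processes are independent. Write $Y_t=(y_p(t))$, let $\gamma$ be its stationary law, and put

$$\alpha(y)=\sqrt2\sum y_p,\qquad \beta(y)=-\sqrt2\sum(-1)^py_p .$$

The processes $\alpha(Y_t)$ and $\beta(Y_t)$ are centred Gaussian. Their mean square increments are $O(\sqrt t)$, so their paths are continuous.

The tube segment at $x$ survives as long as $z_t=(X_t,Y_t)$, with $X_t=x+B_t$, stays in

$$\Omega=\{(x,y):\ \alpha(y)<x<L-\beta(y)\}.$$

Let $T$ be the exit time and $dz=dx\,\gamma(dy)$. The mean surviving length and the viscosity are

$$\ell(t)=\int_\Omega P_z(T>t)\,dz,\qquad \eta=\frac GL\int_0^\infty\ell(t)\,dt,\tag{2}$$

where $G$ is the plateau modulus. Pure reptation, $\alpha=\beta=0$, gives $\int\ell\,dt=L^3/12$ and $\tau_0=L^2/\pi^2$. Below, $c$ and $C$ denote positive constants independent of $L$.

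**Theorem 1.** *There are constants $m>0$, $v>0$ and $n$ such that, with $\Lambda=L-2m$,*

$$\int_0^\infty\ell\,dt=\frac{\Lambda^3}{12}+v\Lambda+n+O(e^{-cL}).\tag{3}$$

*Equivalently, with $C_1=2m/\sqrt3$,*

$$\boxed{\ \frac\eta{\eta_0}=\Big(1-\frac{C_1}{\sqrt Z}\Big)^3+\frac{4v}{Z}\Big(1-\frac{C_1}{\sqrt Z}\Big)+\frac{4n}{\sqrt3\,Z^{3/2}}+O\big(e^{-c\sqrt Z}\big).\ }\tag{4}$$

*Moreover,*

$$m=\lim_{t\to\infty}\Big(E\max_{s\le t}\,[\alpha(Y_s)-B_s]-2\sqrt{t/\pi}\Big)\ \ge\ \frac{4\sqrt2}{3\pi}.\tag{5}$$

The constant $m$ is the analogue of Milne's extrapolation length in transport theory. We shall identify $m$ and $v$ as the mean and variance of one probability distribution.

**Theorem 2.** *There are a constant $c_1>0$ and functions $m(\varepsilon)$, $r(\varepsilon)$, analytic near $0$ and independent of $L$, with $m(0)=m$ and $r(\varepsilon)=1+v\varepsilon/2+O(\varepsilon^2)$, such that the following holds for large $L$. For $1\le p\le p_*=\lfloor c_1L\rfloor$, let $k_p$ be the small positive root of*

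$$k\,[L-2m(k^2)]=p\pi.\tag{6}$$

*Then, for all $t\ge0$,*

$$0\le\ell(t)-\sum_{p\le p_*,\ p\ \mathrm{odd}}g_pe^{-\lambda_pt}\le Ce^{-ct},\tag{7}$$

*where, uniformly in $p$,*

$$\lambda_p=k_p^2+O(e^{-cL}),\qquad g_p=\frac{8\,r(k^2)^2}{k^2\big(L-2\frac{d}{dk}[k\,m(k^2)]\big)}\bigg|_{k=k_p}+O(e^{-cL}).\tag{8}$$

**Corollary.** *(i) Up to $O(e^{-c\sqrt Z})$, the quantities $\tau_d/\tau_0=\pi^2/(L^2\lambda_1)$ and $G_f=\pi^2g_1/8L$ are convergent power series in $Z^{-1/2}$. They begin as in (1), with*

$$C_2=C_1^2,\qquad C_3=-\frac{4\pi^2m'(0)}{3\sqrt3},\qquad C_4=\frac{\pi^2v}{3},\qquad C_5=C_1C_4-\frac{C_3}2.\tag{9}$$

*(ii) If constraint release is included by double reptation [15], so that the modulus is $G(\ell/L)^2$, the ratio of the viscosity to its value without fluctuations is*

$$\Big(1-\frac{C_1}{\sqrt Z}\Big)^4+\frac{v}{3c_*Z}+O(Z^{-3/2}),\qquad c_*=\frac{64}{\pi^6}\sum_{p,j\ \mathrm{odd}}\frac1{p^2j^2(p^2+j^2)}.\tag{10}$$

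**Preliminary estimates.** Norms and inner products refer to $dz$. Let $\Pi f=\bar f$ denote the average over $y$, and put $Q=1-\Pi$. Let $-H_0$ be the generator of $z_t$. It commutes with $\Pi$, and $H_0\ge\pi^2$ on the range of $Q$.

Let $\sigma$ be an independent exponential time of mean 1, and let $T_0$ be the first time at which $X_t=\alpha(Y_t)$. Define

$$R_0f=E_zf(z_\sigma),\qquad Rf=E_z[f(z_\sigma);T_0>\sigma],\qquad R_Lf=E_z[f(z_\sigma);T>\sigma],$$

and put $K=R_0-R$. Then $R_0=(1+H_0)^{-1}$. On functions of $x$ it is convolution with $\rho=\frac12e^{-|x|}$, and $\|R_0Q\|_2\le1/9$. On $L^2(\Omega)$ we have $R_L=(1+H)^{-1}$, where $-H$ generates the killed process. Thus $\ell(t)=\langle1_\Omega,e^{-tH}1_\Omega\rangle$.

The operators $R$ and $R_L$ are symmetric and, as quadratic forms,

$$0\le R\le R_0,\qquad 0\le R_L\le R_0.\tag{11}$$

To see this, write the killing set as $\{d=0\}$, with $d\ge0$ continuous along paths. By the Feynman–Kac formula, the killed resolvent is the strong limit of $(1+H_0+j1_{d<b})^{-1}$ as $j\to\infty$ and then $b\downarrow0$. Each approximant satisfies (11). Continuity of paths also shows that $R$ commutes with $1_D$, where $D=\{x>\alpha(y)\}$.

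Put

$$M=\sup_{t\le\sigma}\big(|B_t|+|\alpha(Y_t)|+|\beta(Y_t)|\big).$$

The reflection principle and Fernique's theorem give $E(e^{bM}\mid\sigma)\le C_b(1+\sigma)e^{b^2\sigma}$. Hence $Ee^{bM}<\infty$ for $b<1$.

Fix $\delta=1/20$ and $w=e^{\delta|x|}$. Call $\varphi$ a *layer function* if $\|w^{1/2}\varphi\|_4<\infty$. Such a function has exponentially small tails in $L^1$, $L^2$ and $L^4$. We use three estimates.

(a) In every $L^p$, the norm of $wRw^{-1}-R$ is at most $E(e^{\delta|B_\sigma|}-1)=1/19$. The same holds for $R_0$. This follows from Minkowski's inequality and the invariance of $dz$.

(b) On $\{T_0\le\sigma\}$ we have $|x|\le M$ and $|X_\sigma|\le2M$. For a function $f$ of $x$ alone, Jensen's inequality therefore gives $\|wKwf\|_2^2\le Ee^{6\delta M}\|f\|_2^2$. If $|f|\le w$, it gives $\|wKf\|_4^4\le E[2Me^{12\delta M}]<\infty$.

(c) Consider an integral $\int dx\,E[\,\cdot\,]$ in which $x$ ranges over an interval of length $O(b+M)$. Suppose the integrand has at most two factors. Suppose each is bounded by a polynomial in $b,M$ times $1+|\varphi|$, with $\varphi$ a possibly reflected layer function evaluated at $z_0$ or $z_\sigma$. Then paths with $M\ge b/8$ contribute $O(e^{-cb})$. This is Hölder's inequality with exponents $4,4,2$.

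**One chain end.** We say that $F$ has *profile* $F^\infty(x)$ if it vanishes outside $D$ and $F-1_{x>0}F^\infty$ is a layer function. Write $\varepsilon=k^2$ and $\kappa=1+\varepsilon$.

**Lemma 1.** *For small complex $\varepsilon$ there is a solution of $\psi_\varepsilon=\kappa R\psi_\varepsilon$ with profile*

$$\psi_\varepsilon^\infty=k^{-1}\sin k\big(x-m(\varepsilon)\big).$$

*Its layer function is bounded uniformly in $\varepsilon$. Both $m(\varepsilon)$ and $\psi_\varepsilon$, the latter in $L^2$ over bounded ranges of $x$, are analytic in $\varepsilon$ and real for real $\varepsilon$. There is also a solution of $q=R(1_D+q)$ with profile $q^\infty=-\frac12(x-m)^2+\frac12\tilde v$, where $m=m(0)$ and $\tilde v$ is a constant.*

*Proof.* We solve

$$\Phi=s+\kappa R\Phi\tag{12}$$

in two cases: $s=0$ with $\varepsilon$ small, and $s=1$ with $\varepsilon=0$. Put $\Phi_0=0$ in the first case and $\Phi_0=-x^2/2$ in the second, so that $(1-\kappa R_0)\Phi_0=s$.

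*Existence.* Define $J_\varepsilon$ as $(1-\kappa R_0)^{-1}$ on the range of $Q$. On functions of $x$, define it by

$$J_\varepsilon g(x)=g(x)-\kappa\int\frac{\sin k|x-x'|}{2k}\,g(x')\,dx'.$$

Since $(1-\partial_x^2)\rho$ is the unit point mass, $(1-\kappa R_0)J_\varepsilon g=g$. It therefore suffices to find $\Phi$ and a number $A$ with

$$\Phi=\Phi_0+A\cos kx-\kappa J_\varepsilon K\Phi,\qquad\langle1,K\Phi\rangle=2.\tag{13}$$

Let $W=w\Pi+Q$, which weights only the $y$-average. By (b) and (11), $WKW$ is bounded and nonnegative on $L^2$. Let $S$ be its square root. The operator $\hat J_\varepsilon=W^{-1}J_\varepsilon W^{-1}$ is bounded and analytic in $\varepsilon$ for $|k|\le\delta/2$.

Put $\Phi=Wu$. At $\varepsilon=0$, system (13) with a general right side reads

$$u+\hat J_0S^2u-Aw^{-1}=f_0,\qquad\langle e,Su\rangle=c_0,$$

where $e=Sw^{-1}$ and $\|e\|^2=\langle1,K1\rangle>0$. For $\phi=Su$ this becomes

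$$(1+S\hat J_0S)\phi-Ae=Sf_0,\qquad\langle e,\phi\rangle=c_0.$$

If $\phi\perp e$, then $g=W^{-1}S\phi$ has zero integral. For such $g$,

$$-\tfrac12\iint|x-x'|\,\bar g(x)\bar g(x')\,dx\,dx'=\int\Big(\int_{-\infty}^x\bar g\Big)^2dx\ge0.$$

Hence $\langle\phi,S\hat J_0S\phi\rangle=\langle g,J_0g\rangle\ge0$, and the compression of $1+S\hat J_0S$ to $e^\perp$ is invertible. This determines $\phi$ and $A$ uniquely, and then $u=f_0+Aw^{-1}-\hat J_0S\phi$. The system is thus boundedly invertible at $\varepsilon=0$. For small $\varepsilon$, (13) has a solution analytic in $WL^2\times\mathbb C$.

*Decay.* Write $\Phi=f+\chi$, with $f=\Pi\Phi$. Equation (12) gives $|f|\le1+|\kappa|\,\rho*\Pi|\Phi|\le Cw$, by Cauchy–Schwarz. It also gives

$$\chi=\kappa QRQ\chi-\kappa QKf.$$

The norm of $QRQ$ is at most $1/9$ in $L^2$ and at most 4 in $L^\infty$. By Riesz–Thorin it is at most $2/3$ in $L^4$. By (a), the norm of $wQRQw^{-1}$ in $L^4$ is at most $2/3+4/19<1$. The Neumann series for $\chi$ thus converges both in $L^2$ and in $w^{-1}L^4$, and (b) gives $w\chi\in L^4$.

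Consequently $g=\Pi K\Phi$ satisfies $wg\in L^4$, by (b) and $|K\chi|\le R_0|\chi|$. Averaging (13) over $y$ gives

$$f=\Phi_0+A\cos kx+\kappa^2\!\int\frac{\sin k(x-x')}{2k}g(x')\,dx'-\kappa g+\kappa^2\!\int_x^\infty\frac{\sin k(x'-x)}{k}g(x')\,dx'.$$

On $x>0$, the last two terms are layer functions. So is $(1_D-1_{x>0})f$, because $\alpha$ is Gaussian. Hence $1_D\Phi$ has a profile, given by the first three terms. All these bounds are uniform in $\varepsilon$.

*Normalisation.* For $s=0$, the profile is $A_1\cos kx+A_2k^{-1}\sin kx$, with analytic coefficients and $A_2(0)=\frac12\int g=1$. Dividing by $(A_2^2+\varepsilon A_1^2)^{1/2}$ gives $\psi_\varepsilon$, with $\tan km(\varepsilon)=-kA_1/A_2$. For $s=1$, add a multiple of $\psi_0$ to $1_D(\Phi-1)$ to obtain $q$. ∎

Define

$$I(\varepsilon)=\int(\psi_\varepsilon-1_{x>0}\psi^\infty_\varepsilon)\,dz+\int_0^{m(\varepsilon)}\psi_\varepsilon^\infty\,dx,\qquad r(\varepsilon)=1+\varepsilon I(\varepsilon),$$

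$$v=2I(0),\qquad n=2\int(q-1_{x>m}q^\infty)\,dz.$$

The function $I$ is analytic, since the tails of its integral are uniformly small.

**Lemma 2.** *The numbers $m$ and $v$ are the mean and variance of a probability measure $\nu$, and $\tilde v=v>0$. For small real $k>0$, with $\theta=k(b-m(k^2))$,*

$$\int_{x<b}\psi_\varepsilon^2\,dz=\frac1{2k^2}\Big(\frac{\partial\theta}{\partial k}-\frac{\sin\theta\cos\theta}k\Big)+O(e^{-cb}),\tag{14}$$

*uniformly in $k$ as $b\to\infty$.*

*Proof.* Write $h=\psi_0=1_D(x-m)_++\varphi$, with $\varphi\in L^2$. By (11), 1 is not an eigenvalue of $R$. Thus $h=R^jh\ge-R^j|\varphi|\to0$, so $h\ge0$. Define the positive measure

$$\nu(d\xi)=\int h(z)\,E_z[e^{-T_0};X_{T_0}\in d\xi]\,dz .$$

For a test function $\zeta(x)$, the strong Markov property of $B$ gives $K\zeta=E_z[e^{-T_0}(\rho*\zeta)(X_{T_0})]$. By symmetry, $\Pi Kh=\rho*\nu$. The equation $h=R_0h-Kh$ now gives $\bar h=\rho*(\bar h-\nu)$, that is, $\bar h''=\nu$.

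The profile of $h$ shows that $\bar h(x)=\int(x-\xi)_+\nu(d\xi)$ and that $\nu$ has mass 1 and mean $m$. Therefore

$$v=2\int[\bar h-(x-m)_+]\,dx=\operatorname{Var}\nu .$$

A Brownian bridge whose endpoints lie above a continuous curve stays above it with positive probability. Conditioning on $Y$ and $\sigma$ therefore shows that $h=Rh>0$ almost everywhere in $D$. This includes a set of positive measure with $x<m$. So $\nu$ is not a point mass, and $v>0$.

Next we prove Green's identity. Let $F_i=Rf_i$, $i=1,2$, be two of the solutions in Lemma 1, with real $\varepsilon_i\ge0$ and $f_i=s_i1_D+\kappa_iF_i$. We claim that, as $b\to\infty$,

$$\int_{x<b}(f_1F_2-f_2F_1)\,dz=\omega(b)+o(1),\qquad\omega=F_1^\infty(F_2^\infty)'-(F_1^\infty)'F_2^\infty.\tag{15}$$

By symmetry of $R$, the left side is $\langle1_{x<b}f_1,R1_{x\ge b}f_2\rangle$ minus the same term with the indices exchanged. Only paths crossing $b$ contribute, and by (c) we may assume $M<b/8$. Such paths are not killed and remain where the layer functions are exponentially small. We may thus replace $R$ by $R_0$, and $f_i$ by its profile $F_i^\infty-(F_i^\infty)''$. Integration against $\rho$ turns the first term into

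$$\tfrac12\big[F_1^\infty-(F_1^\infty)'\big]\big[F_2^\infty+(F_2^\infty)'\big](b).$$

Subtracting the exchanged term proves (15).

For $F_1=q$ and $F_2=h$, identity (15) reads $\frac12(b-m)^2+\frac12v=\frac12(b-m)^2+\frac12\tilde v+o(1)$. Hence $\tilde v=v$.

For $F_1=\psi_\varepsilon$ and $F_2=\psi_{\varepsilon'}$, use $\omega'=(\varepsilon-\varepsilon')F_1^\infty F_2^\infty$. Then (15) gives

$$(\varepsilon-\varepsilon')\int(F_1F_2-1_{x>0}F_1^\infty F_2^\infty)\,dz=\omega(0).$$

Divide by $\varepsilon-\varepsilon'$ and let $\varepsilon\to\varepsilon'$. Adding $\int_0^b(\psi_\varepsilon^\infty)^2dx$ gives

$$\int_{x<b}\psi_\varepsilon^2\,dz=\partial_\varepsilon\omega(b)\big|_{\varepsilon'=\varepsilon}+O(e^{-cb}).$$

Evaluating the derivative gives (14). ∎

**Joining the two ends.** The reflection $\iota:(x,y_p)\mapsto(L-x,-(-1)^py_p)$ preserves $\Omega$ and the dynamics. Let $F$ be one of the following:

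- $\psi_{k^2}$, with $k$ satisfying (6) and $s=0$;
- $q+\frac12\Lambda\psi_0$, with $s=1$ and $\kappa=1$.

In both cases $F^\infty(L-x)=\pm F^\infty(x)$. The sign is $(-1)^{p+1}$ in the first case and $+$ in the second. Set $u=1_\Omega F$ on $x<L/2$, and extend it by $u\circ\iota=\pm u$. We claim that

$$\|u-R_L(s+\kappa u)\|_2\le Ce^{-cL}.\tag{16}$$

By symmetry, it suffices to consider starting points in $\Omega\cap\{x<L/2\}$, where $u=F=R(s1_D+\kappa F)$. By (c), we may discard paths with $M\ge L/8$. The remaining paths stay in $x<5L/8$ and cannot meet the right end, so the two killing rules agree. On $\Omega\cap\{x<L/2\}$ we have $u=F$. On $\Omega\cap\{L/2<x<5L/8\}$ the profiles agree, so $u-F$ consists of exponentially small tails of layer functions. This proves (16).

Estimate (c) also allows $1_\Omega F$ to be replaced by $F$ in integrals of $u$ and $u^2$ over $x<L/2$.

**Lemma 3.** *The min–max values of $H$ satisfy $\sqrt{\lambda_j}\ge\min\{1,\ j\pi/(L+2)\}$.*

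*Proof.* Let $f$ belong to the form domain of $H$, extended by zero outside $\Omega$. By (11),

$$\langle f,Hf\rangle\ge\langle f,H_0f\rangle\ge\int(\bar f')^2dx+\pi^2\|Qf\|^2.$$

For $x\notin[0,L]$, the section of $\Omega$ has $\gamma$-measure at most $1/2$. Cauchy–Schwarz then gives $\bar f^2\le\Pi(Qf)^2$. Hence, for $0\le\lambda\le1$,

$$\langle f,(H-\lambda)f\rangle\ge\int(\bar f')^2+\int_{x\notin[0,L]}\bar f^2-\lambda\int_0^L\bar f^2\ \ge\ \int_{-1}^{L+1}\big[(\tilde f')^2-\lambda\tilde f^2\big].$$

Here $\tilde f$ equals $\bar f$ on $[0,L]$ and falls linearly to zero at $-1$ and $L+1$. The last step uses $\int_{-\infty}^0[(\bar f')^2+\bar f^2]\ge\bar f(0)^2$ and its counterpart at $L$. The min–max principle on the interval $[-1,L+1]$ finishes the proof. ∎

**Proof of (3).** Take $F=q+\frac12\Lambda\psi_0$. Its profile is $\frac12(x-m)(L-m-x)+\frac12v$. The function $u_*=H^{-1}1_\Omega$ solves $u_*=R_L(1+u_*)$, and $\int\ell\,dt=\langle1,u_*\rangle$. Lemma 3 gives $\|(1-R_L)^{-1}\|\le CL^2$. By (16), $u-u_*$ is exponentially small in $L^2(\Omega)$. Thus, up to $O(e^{-cL})$,

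$$\int\ell\,dt=2\int_{x<L/2}F\,dz=2\int_m^{L/2}F^\infty dx+n+\Lambda I(0)=\frac{\Lambda^3}{12}+\frac{v\Lambda}2+n+\frac{v\Lambda}2.$$

This is (3). Dividing by $L^3/12$ gives (4). ∎

**Proof of Theorem 2.** For small $k$, the left side of (6) has derivative $L+O(1)$. If $c_1$ is small, the roots $k_p$ therefore exist and equal $p\pi/(L+O(1))$. Their squares are at least $c/L^2$ apart.

Let $u_p$ be the function constructed above from $\psi_{k_p^2}$. At $b=L/2$ we have $\theta=p\pi/2$. Formula (14) and the definition of $I$ give, up to $O(e^{-cL})$,

$$\|u_p\|^2=\frac{L-2\frac d{dk}[k\,m(k^2)]}{2k^2},\qquad\langle1,u_p\rangle=\frac{2r(k^2)}{k^2}\quad(p\text{ odd}),\tag{17}$$

at $k=k_p$. By (16), $H$ has spectrum within $Ce^{-cL}$ of each $k_p^2$.

Decrease $c_1$ so that $(p_*+1)\pi/(L+2)\ge k_{p_*}+\pi/2L$. By Lemma 3, the spectral subspace below $[(p_*+1)\pi/(L+2)]^2$ has dimension at most $p_*$. It therefore consists of exactly one simple eigenvalue $\lambda_p$ near each $k_p^2$. The rest of the spectrum lies above a positive constant.

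The gaps are at least $c/L^2$, so the normalised eigenfunctions are exponentially close to $u_p/\|u_p\|$. They consequently have the same parity under $\iota$. Even $p$ gives zero overlap with $1_\Omega$. For odd $p$, the squared overlap is given by (17), which proves (8).

Put $s_p=p\pi/\Lambda$. Expanding (6) and (8) gives

$$\lambda_p=s_p^2\big[1+O(s_p^2/L)\big],\qquad g_p=\frac{8\Lambda}{\pi^2p^2}\big[1+vs_p^2+O(s_p^4+s_p^2/L)\big].\tag{18}$$

In particular, $g_p=8\Lambda/\pi^2p^2+O(1/L)$, so $\sum g_p=L+O(1)$. Also $\ell(0)=E(L-\alpha-\beta)_+=L+O(1)$. The remaining spectral weight is thus $O(1)$, which proves (7). ∎

**Proof of (5).** Let $U_t=\alpha(Y_t)-B_t$ and $U^*_t=\max_{s\le t}U_s$. At fixed $t\ge1$ and $L\to\infty$, the definition of $\ell$ gives $\ell(t)=L-2EU_t^*+o(1)$. On the other hand, (7) and (18) give

$$\ell(t)=\sum_{p\text{ odd}}\frac{8\Lambda}{\pi^2p^2}e^{-s_p^2t}+O(t^{-1/2})+o(1).$$

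The sum is the pure reptation value for length $\Lambda$, which is $\Lambda-4\sqrt{t/\pi}+o(1)$. Therefore

$$EU_t^*=2\sqrt{t/\pi}+m+O(t^{-1/2}).\tag{19}$$

For the lower bound we use the variational form of the Wilemski–Fixman approximation [16]. The variance of $U_t-U_0$ is $2V(t)$, where

$$V(0)=0,\qquad V'(t)=\sum_{p\in\mathbb Z}e^{-\pi^2p^2t}\ge\max\{1,(\pi t)^{-1/2}\}.$$

The inequality follows from Poisson summation.

Let $f$ be the indicator of the slab $|x-\alpha|\le b$. Let $K'$ be $(\lambda+H_0)^{-1}$ minus the corresponding resolvent killed on the slab. As in (11), $K'\ge0$, and the killed resolvent annihilates $f$. With $\sigma_\lambda$ an independent exponential time of rate $\lambda$,

$$\langle f,K'1\rangle=\frac{2b}\lambda,\qquad\langle1,K'1\rangle=\frac{2EU^*_{\sigma_\lambda}+2b}{\lambda},\qquad\langle f,K'f\rangle\le4b^2j_\lambda,$$

where $j_\lambda=\int_0^\infty e^{-\lambda t}(4\pi V)^{-1/2}dt$. Apply Cauchy–Schwarz, approximating 1 by truncations, and let $b\downarrow0$. This gives $2EU^*_{\sigma_\lambda}\ge1/(\lambda j_\lambda)$. As $\lambda\downarrow0$, (19) yields

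$$m\ge\frac1{\sqrt\pi}\int_0^\infty\big(t^{-1/2}-V^{-1/2}\big)\,dt.$$

Finally, $V\ge2\sqrt{t/\pi}$ for $t\le1/\pi$, and $V\ge t+1/\pi$ for $t\ge1/\pi$. Integration gives $m\ge4\sqrt2/3\pi$. This completes Theorem 1. ∎

**Proof of the Corollary.** By the implicit function theorem, $Lk_1$ is analytic in $1/L$ near zero. This proves convergence. With $m_1=m'(0)$, equation (6) gives $\pi/k_1=\Lambda-2\pi^2m_1/L^2+O(L^{-3})$. Substitution in (8) gives

$$\frac{\tau_d}{\tau_0}=\frac{\Lambda^2}{L^2}-\frac{4\pi^2m_1}{L^3}+O(L^{-4}),\qquad G_f=\frac\Lambda L+\frac{\pi^2v}{L\Lambda}+\frac{2\pi^2m_1}{L^3}+O(L^{-4}).$$

Setting $L^2=3Z$ proves (9).

For (ii), equation (7) gives $\int\ell^2dt=\sum g_pg_j/(\lambda_p+\lambda_j)+O(L)$. Insert (18). The leading terms give $c_*\Lambda^4$, and the terms linear in $v$ give

$$v\Lambda^2\Big(\sum_{p\text{ odd}}\frac8{\pi^2p^2}\Big)^2=v\Lambda^2.$$

The other terms are bounded by $C\sum_{p,j\le p_*}(p^{-2}+j^{-2}+Lp^{-2}j^{-2})=O(L)$. Extending the two main sums to infinity also costs $O(L)$. Dividing by $c_*L^4$ proves (10). ∎

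**The viscosity exponent.** Since $\eta_0\propto Z^3$, formula (4) gives the local exponent

$$\frac{\ln[\eta(Z+1)/\eta(Z)]}{\ln[(Z+1)/Z]}=3+\frac{3C_1}{2(\sqrt Z-C_1)}-\frac{4v}Z+O(Z^{-3/2}).\tag{20}$$

It exceeds 3 for all large $Z$ and tends to 3. Thermal motion of the ends along the tube therefore raises the apparent exponent without the precession proposed in [3], but it does not produce an asymptotic exponent 3.5. As an illustration only, with the fitted value $C_1=1.69$ the first two terms of (20) equal 3.5 near $Z=46$ and 3.4 near $Z=64$.

Doi's square for $\tau_d$ has exactly the right form through order $1/Z$. His cube for $\eta$ misses the strictly positive term $4v/Z$. By (9) this term equals $12C_4/\pi^2Z$, so it can be read from the weight of the slowest mode.

The numbers in (1) cannot all be asymptotic coefficients. With the fitted $C_1$, $C_3$ and $C_4$, relations (9) require $C_2\approx2.86$ and $C_5\approx4.2$, against the published 4.17 and $-1.24$. The published formulas may still interpolate well over the fitted range.

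We have not evaluated $m$, $v$, $n$ or $m'(0)$ in closed form, and the bound (5) is weaker than the numerical estimates in [4, 9]. The constants in the exponential remainders are not explicit, so the theorems do not give an error bar at a specified $Z$. The results concern the tube contribution (2) in the continuum model. The fast Rouse stress must be added separately, and a $Z$-dependent cutoff of the modes, as in [10], changes the coefficients.

# References

1. P.-G. de Gennes, J. Chem. Phys. **55**, 572 (1971).
2. M. Doi and S. F. Edwards, *The Theory of Polymer Dynamics* (Clarendon, Oxford, 1986).
3. A. N. Yakunin, *Polymer melt viscosity*, arXiv preprint (December 2002).
4. M. Doi, J. Polym. Sci., Polym. Phys. Ed. **21**, 667 (1983).
5. J. des Cloizeaux, J. Physique Lett. **45**, 17 (1984).
6. S. T. Milner and T. C. B. McLeish, Phys. Rev. Lett. **81**, 725 (1998).
7. M. Rubinstein, Phys. Rev. Lett. **59**, 1946 (1987).
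8. E. Carlon, A. Drzewiński and J. M. J. van Leeuwen, arXiv:cond-mat/0010177 and cond-mat/0201583.
9. A. E. Likhtman and T. C. B. McLeish, Macromolecules **35**, 6332 (2002).
10. J.-X. Hou, C. Svaneborg, R. Everaers and G. S. Grest, arXiv:1002.2146.
11. A. F. Behbahani, arXiv:2602.21884.
12. B. Simon, Ann. Phys. **97**, 279 (1976).
13. D. Grieser, Proc. London Math. Soc. **97**, 718 (2008).
14. F. T. Smith, Phys. Rev. **118**, 349 (1960).
15. J. des Cloizeaux, Europhys. Lett. **5**, 437 (1988).
16. G. Wilemski and M. Fixman, J. Chem. Phys. **60**, 866 (1974); M. Doi, Chem. Phys. **9**, 455 (1975).
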